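\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{mathpazo}
\usepackage{fullpage}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\dw}{\delta_{\mathrm{w}}}
\newcommand{\ws}{\operatorname{ws}}
\newcommand{\spe}{\operatorname{sp}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Fl}{\operatorname{Fl}}
\newcommand{\GL}{\operatorname{GL}}
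\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dv}{\operatorname{div}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}
\theoremstyle{remark}
\newtheorem{Rk}[thm]{Remark}

\begin{document}
\title[Sharp uniform transcendental Zilber-Pink]{Sharp and uniform transcendental Zilber-Pink for variations of mixed Hodge structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a variety over an extension of the complex numbers, mapping to the base of an admissible variation of mixed Hodge structures. We show that, for any sufficiently positive polarization, the fully transcendental optimal subvarieties of $X$ have total degree at most a constant times the degree of $X$. The constant is computable, and it depends on the variation only through its rank. The remaining optimal subvarieties lie in families indexed by complex parameters, and the varieties swept out by these families obey the same bound. For a subvariety of dimension $m$ and degree $d$ of a fixed Shimura variety $S$, the resulting bound in dimension $j$ is $O(d^{m+1-j})$, and the exponent $\dim S$ in the effective theorem of Pila and Scanlon on fully transcendental unlikely points becomes $2$. All of these exponents are best possible.
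\end{abstract}
\maketitle

\section{Introduction}

An irreducible subvariety $X$ of a Shimura variety $S$ ought to miss a special subvariety whose dimension is less than the codimension of $X$. A point at which they do meet is called \emph{unlikely}. Excess intersections of every dimension are recorded by the \emph{defect} $\delta(Z)$ of an irreducible $Z\subseteq X$, which is the codimension of $Z$ in the smallest special subvariety containing it. One calls $Z$ \emph{atypical} if $\delta(Z)<\delta(X)$, and \emph{optimal} if every larger irreducible subvariety of $X$ has larger defect. Each atypical subvariety lies in an optimal subvariety other than $X$, and the Zilber-Pink conjecture asserts that there are finitely many optimal subvarieties. With Mumford-Tate domains in the role of special subvarieties, these notions extend to any complex variety $S$ carrying a variation of mixed Hodge structures.

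Pila and Scanlon~\cite{PS} obtained an effective result over an extension $K$ of $\CC$. Suppose that $X\subseteq S_K$ is Hodge generic. They show that the \emph{fully transcendental} unlikely points of $X$ lie in a proper subvariety of degree at most $C\deg(X)^{\dim S}$, where $C$ depends on $S$ and on its period map~\cite[Theorem 3.4, Corollary 3.8]{PS}. In a power of the modular curve, a point is fully transcendental when none of its coordinates is a complex number.

In this paper we find the correct exponent, we count the optimal subvarieties in every dimension, and we remove the dependence of the constant on $S$ and on the period map. We take $K$ algebraically closed. For powers of the modular curve the outcome is the following.

\begin{cor}\label{cor:modular}
There is a computable constant $C=C(n)$ such that the following hold for every irreducible $X\subseteq Y(1)^n_K$ of dimension $m\geq1$ and degree $d$.
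\begin{enumerate}
\item The fully transcendental atypical subvarieties of $X$ lie in a proper subvariety of degree at most $Cd^2$. If $X$ is Hodge generic, these include its fully transcendental unlikely points.
\item The fully transcendental optimal subvarieties of $X$ of dimension $j$ have total degree at most $Cd^{m+1-j}$.
\end{enumerate}
For $0\leq j<m\leq n-2$, neither exponent can be lowered.
\end{cor}

Behind the second bound is a linear inequality, in which the base of the variation plays no part. See Theorem~\ref{thm:main} for the complete statement.

\begin{thm}\label{thm:intro}
Let $S$ carry an admissible variation of mixed Hodge structures of rank $r$. Let $P$ be a smooth connected projective $K$-variety of dimension $n$ and $L$ a very ample line bundle on $P$ with $L\otimes\omega_P^{-1}$ nef. Let $X=X_0\smallsetminus X_1$, where each $X_i$ is the common zero set of some sections of $L$, and let $X\to S_K$ be any morphism. Then
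$$\sum_Z\deg_LZ\leq C(r,n)\deg_LX,$$
where $Z$ runs over the fully transcendental optimal subvarieties of $X$ and $C$ is a computable function of $r$ and $n$. More generally, every weakly optimal subvariety of $X$ is carried by one of finitely many constant families, and the supports of these families have total degree at most $C(r,n)\deg_LX$.
\end{thm}

For example, a smooth curve of genus $g$ with $s$ punctures has at most $C(r,1)(2g+s+1)$ fully transcendental optimal points, whichever variation of rank $r$ is pulled back to it. Over the function field of a curve, the sum of the heights of such points on a variety is bounded linearly in the height of its equations (Corollary~\ref{cor:heights}). The last sentence of the theorem has no transcendence hypothesis, and for $K=\CC$ it is a quantitative form of the geometric Zilber-Pink theorem.

The proof has three parts. First we spread $X$ out to a complex variety and stratify a system of differential equations attached to it. By the Ax-Schanuel theorem, the atypical subvarieties which do not move in a covering family lie in the zero set of one differential polynomial in the connection matrix. The order and degree of this polynomial are bounded in terms of $r$. Next we use the semipositivity of Hodge bundles to choose a frame in which the connection matrix has few poles. This is the source of the uniformity. Finally we descend through the subvarieties of $X$, keeping the degrees of all equations within a constant factor of those of $X$.

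The finiteness of the families of weakly optimal subvarieties over $\CC$ is due to Habegger and Pila~\cite{HP} for $Y(1)^n$, to Daw and Ren~\cite{DR} for Shimura varieties, and to Baldi, Klingler and Ullmo~\cite{BKU} and Baldi and Urbanik~\cite{BU} for pure and mixed variations. Binyamini and Daw~\cite{BiDa} bound these families by a polynomial in $\deg X$ which depends on the Shimura variety, and~\cite{BU} gives an algorithm taking the connection as input. From these two papers we take the idea of studying all subvarieties of bounded degree of a flag variety at once, inside a foliated bundle. The bounds of~\cite{PS} come from the differential B\'ezout theorem of~\cite{Bin}, which we do not use. Spreading out also underlies the qualitative results of~\cite{CGMM,BD,KT,ADEF} on varieties not defined over a given subfield. Closest in form to Theorem~\ref{thm:intro} is a theorem of Hu and Zhang~\cite{HZ}, which bounds the number of maximal complex totally geodesic subvarieties of a non-arithmetic ball quotient linearly in its volume. They too use semipositivity followed by a descent, in their case along the geodesic spray. Our descent is the double induction which Amoroso and Viada~\cite{AV} introduced for small points on tori.

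We do not prove the Zilber-Pink conjecture over $\CC$, and we do not decide which members of a constant family are optimal. This affects the comparison with~\cite{PS}. The effective corollaries there are phrased for all points outside $X(\CC)$, while the theorem behind them concerns fully transcendental points. Applied to $X'\times Y(1)$ with $X'\subseteq Y(1)^4$ a Hodge generic complex curve, the wider phrasing would bound the number of complex points of $X'$ with four isogenous coordinates. The differential equations do not distinguish these from the other complex points of $X'$, and we make no such claim. (A recent preprint~\cite{OAI} on effective Zilber-Pink for mixed Shimura varieties is cited in~\cite{ADEF}. We have not seen it, and nothing here depends on it.)

Section~\ref{sec:conventions} contains the definitions. The three parts of the proof occupy Sections~\ref{sec:DE}, \ref{sec:poles} and~\ref{sec:counting}. In Section~\ref{sec:sharp} we show that the exponents are attained and that the constant must depend on $r$.

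\section{Conventions, definitions and Hodge theoretic background}\label{sec:conventions}

\begin{conv}
Throughout, $S$ is a smooth connected complex variety and $\VV$ is an admissible graded-polarizable variation of mixed Hodge structures on a local system of free $\ZZ$-modules of rank $r\geq1$ on $S$. We write $(\cV,\nabla,F^\bullet)$ for its filtered algebraic flat bundle, and keep this notation for pullbacks. The field $K\supseteq\CC$ is algebraically closed and may equal $\CC$. Varieties are reduced and quasi-projective, and subvarieties are closed unless we say otherwise. The degree of a variety is the sum of the degrees of the closures of its components.
\end{conv}

Let $\cY$ be a smooth irreducible complex variety with a morphism to $S$. A flat frame gives a period map $\varphi$ from the universal cover of $\cY$ to a partial flag variety $\Fl$ of $\CC^r$. We also write $\varphi$ for its local branches. Let $\bG=\bG_\cY$ be the generic Mumford-Tate group and $\bH=\bH_\cY$ the identity component of the Zariski closure of the monodromy.

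\begin{fact}[\cite{An}; see also~\cite{GK}]\label{fact:andre}
The Mumford-Tate group at a point of $\cY$ is contained in $\bG$, with equality off a countable union of proper analytic subsets. The group $\bH$ is a normal $\QQ$-subgroup of $\bG$ whose radical is unipotent. The image of $\varphi$ is a Zariski dense subset of one $\bH(\CC)$-orbit.
\end{fact}

For $F$ in the image of $\varphi$ we put
$$\spe(\cY):=\dim\bG(\CC)F,\qquad \ws(\cY):=\dim\bH(\CC)F.$$
These numbers do not change when $\cY$ is replaced by a variety dominating it. They are therefore defined for singular irreducible $\cY$ too, and depend only on the closure of the image of $\cY$ in $S$. For a Shimura variety they are the dimensions of the special and weakly special closures of this image.

\begin{fact}[Ax-Schanuel~\cite{BT,Chiu,GK}]\label{fact:AS}
Let $\Omega\subseteq\cY$ be a connected locally closed complex submanifold on which a branch of $\varphi$ is defined, and let $\cZ$ be its Zariski closure. Then
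$$\ws(\cZ)-\dim\cZ\leq\dim\varphi(\Omega)^{\mathrm{Zar}}-\dim\Omega.$$
\end{fact}

This is the usual statement applied to the smooth locus of $\cZ$ and to the algebraic variety $\cZ\times\varphi(\Omega)^{\mathrm{Zar}}$, since $\Omega$ lies in no proper weakly special subvariety of $\cZ$.

Let $S'\to S$ be the connected finite \'etale cover defined by the kernel of the monodromy of $\VV/3\VV$. Its degree is at most $3^{r^2}$. An element of $\GL_r(\ZZ)$ congruent to $1$ modulo $3$ is neat. Hence, if $\cY$ maps to $S'$, its monodromy lies in $\bH(\QQ)$, and its local monodromies at infinity, being quasi-unipotent, are unipotent.

For such a $\cY$, let $\bN$ be a normal $\QQ$-subgroup of $\bG$. The $\bN(\CC)$-orbits in $\bG(\CC)F$ have a common dimension $\ell_\bN$. A faithful representation of $\bG/\bN$ defines an admissible variation on $\cY$.

\begin{fact}[{\cite[Theorem 1.1]{BBT}}]\label{fact:quotient}
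The period map of this variation, taken modulo the arithmetic group, is a dominant algebraic morphism $q_\bN:\cY\to T_\bN$ to a quasi-projective variety followed by a closed immersion.
\end{fact}

We put $k_\bN:=\dim\cY-\dim T_\bN$. The map $\operatorname{Lie}\bG\to\operatorname{Lie}(\bG/\bN)$ is strict for the Hodge filtration, so $\bN(\CC)\backslash\bG(\CC)F$ maps with finite fibres to the flag variety of the quotient variation. Thus $q_\bN$ is constant on a small connected analytic set $\Omega$ if and only if $\varphi(\Omega)$ lies in one $\bN(\CC)$-orbit.

Now let $Y$ be a $K$-variety with a morphism to $S_K$. A \emph{model} of $Y$ is a complex variety $\cY$ with morphisms to $S$ and to a smooth irreducible affine variety $B$, where $\CC(B)\subseteq K$, such that every component of $\cY$ dominates $B$ and $\cY\times_B\operatorname{Spec}K=Y$ over $S_K$. Any finite collection of varieties, morphisms and sections of bundles has a model over a common $B$. If $Y$ is irreducible, let $Y^\CC$ be the closure of the image of $\cY$ in $S$. It does not depend on the model, and we put $\spe(Y):=\spe(Y^\CC)$ and $\ws(Y):=\ws(Y^\CC)$.

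From now on $X$ is a $K$-variety, possibly reducible, with a morphism to $S_K$.

\begin{Def}
The \emph{defect} and \emph{weak defect} of an irreducible $Z\subseteq X$ are
$$\delta(Z):=\spe(Z)-\dim Z,\qquad\dw(Z):=\ws(Z)-\dim Z.$$
We call $Z$ \emph{optimal} if $\delta(Y)>\delta(Z)$ for all irreducible $Y$ with $Z\subsetneq Y\subseteq X$, and \emph{weakly optimal} if the same holds for $\dw$. When $X$ is irreducible, $Z$ is \emph{atypical} if $\delta(Z)<\delta(X)$.
\end{Def}

We do not assume that the period map has finite fibres, so defects may be negative. The weak defect refers only to weakly special varieties defined over $\CC$, so a point of $X(K)$ may have positive weak defect. The next lemma is the defect condition of~\cite{HP,DR} in our setting.

\begin{lem}\label{lem:defect}
If $Z\subseteq Y\subseteq X$ are irreducible, then $\delta(Y)-\delta(Z)\leq\dw(Y)-\dw(Z)$. In particular, optimal subvarieties are weakly optimal.
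\end{lem}

\begin{proof}
Choose smooth irreducible varieties $\cZ\to\cY\to S'$ dominating $Z^\CC$ and $Y^\CC$ respectively, and work at a Hodge generic point of $\cZ$, with Hodge flag $F$. By Fact~\ref{fact:andre}, the variation attached to a faithful representation of $\bG_\cY/\bH_\cY$ is constant. Its Mumford-Tate group is thus the same at all points, and $\bG_\cZ\to\bG_\cY/\bH_\cY$ is onto. The map $\bG_\cZ(\CC)F\to\bH_\cY(\CC)\backslash\bG_\cY(\CC)F$ is then onto, and it is constant on $\bH_\cZ(\CC)$-orbits. Hence $\spe(Z)-\ws(Z)\geq\spe(Y)-\ws(Y)$.
\end{proof}

\begin{Def}
An irreducible $Z\subseteq X$ is \emph{semiconstant} if, for some $\cY\to S'$ and some $\bN$ with $q_\bN$ nonconstant, $Z^\CC$ lies in the closure of the image in $S$ of a fibre of $q_\bN$. Otherwise $Z$ is \emph{fully transcendental}.
\end{Def}

\begin{Rk}
In the pure case, each component of such a fibre maps into a slice $\{x\}\times D_2$ of a Mumford-Tate domain $D_1\times D_2$ with $\dim D_1>0$. So a point which is fully transcendental in the sense of~\cite{PS} is so in ours, as is any irreducible subvariety containing it. We treat $Y(1)^n$ through its finite cover $(\PP^1\smallsetminus\{0,1,\infty\})^n$, which carries the sum of the Legendre variations. There the orbits of a normal subgroup are obtained by fixing coordinates, and $Z$ is semiconstant exactly when some coordinate is identically equal to a complex number on $Z$.
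\end{Rk}

\begin{Def}
A \emph{constant family} in $X$ is an irreducible subvariety $W\subseteq X\times T_K$ dominating $T_K$, where $T$ is an irreducible projective complex variety. Its \emph{members} are the components of the fibres $W_t\subseteq X$ for $t\in T(\CC)$. Its \emph{support} $\supp W$ is the closure of its projection to $X$. We put
$$k(W):=\dim W-\dim T,\qquad\dw(W):=\max\{\ws(Z):Z\text{ is a member of }W\}-k(W).$$
We say that $W$ \emph{carries} $Z$ if $Z$ is a member of $W$ and $\dw(Z)=\dw(W)$.
\end{Def}

\begin{Rk}\label{rk:carry}
Every member $Z$ of $W$ has $\dim Z\geq k(W)$, and hence $\dw(Z)\leq\dw(W)$. If $W$ carries $Z$, then $\dim Z=k(W)$. If a weakly optimal $Z$ is contained in a member of $W$ and $\dw(W)\leq\dw(Z)$, then $W$ carries $Z$. Every irreducible $Z$ is carried by the trivial family $W=Z$ with $T$ a point.
\end{Rk}

In order to use generic projections, we slightly relax the setting of Theorem~\ref{thm:intro}.

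\begin{Def}
A \emph{presentation} of $X$ of dimension $n\geq1$ consists of a smooth connected projective $K$-variety $P$ of dimension $n$, a very ample $L$ on $P$ with $L\otimes\omega_P^{-1}$ nef, a projective variety $X_0$ containing $X$ as an open subset, and an injective morphism $X_0\to P$. We require that the image of $X_0$ be the common zero set of some sections of $L$, and that $X_0\smallsetminus X$ be the common zero set of some sections of the pullback of $L$ to $X_0$.
\end{Def}

For an irreducible $Y$ of dimension $m\geq1$ in $X$ or in $P$, let $g(Y)$ be the geometric genus of the curve cut on $Y$ by $m-1$ general sections of $L$. By adjunction on a resolution of the closure of $Y$, any base point free subsystem gives the same number. As the characteristic is zero, each irreducible subvariety of $X_0$ maps birationally onto its image in $P$. Both $\deg_L$ and $g$ may therefore be computed in either place.

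\section{Differential equations for atypical subvarieties}\label{sec:DE}

In this section all varieties are complex. We first put all monodromy orbits into one family.

\begin{lem}\label{lem:orbits}
In the Pl\"ucker-Segre embedding of $\Fl$, the closure of any orbit of any group $\bH_\cY(\CC)$ is the common zero set of forms of degree $r^{5r^2}$.
\end{lem}

\begin{proof}
As the radical of $\bH_\cY$ is unipotent, its complex Lie algebra has a basis of nilpotent matrices $\nu_1,\ldots,\nu_h$, with $h\leq r^2$. The map $(s_i)\mapsto\prod\exp(s_i\nu_i)$ is dominant onto the group and is polynomial of degree at most $r^3$. The Pl\"ucker-Segre coordinates of $gF$ have degree at most $r^2$ in $g$. So the orbit closure is parametrized by polynomials of degree at most $r^5$, and has degree at most $r^{5r^2}$. An irreducible projective variety of degree at most $e$ is a common zero set of forms of degree $e$.
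\end{proof}

Let $\sR$ be the space of tuples of forms of degree $r^{5r^2}$, the length of a tuple being the dimension of the space of such forms. For $\tau\in\sR$ let $Q_\tau\subseteq\Fl$ be its zero set. Then $\sR$ is a representation of $\GL_r$ over $\QQ$, and $Q_{g\tau}=gQ_\tau$. With $F_0$ the standard flag, we define constructible sets over $\QQ$ by
$$I_\ell:=\{\tau\in\sR:F_0\in Q_\tau,\ \dim Q_\tau=\ell\}.$$
Given $r$, there are finitely many possibilities for $\Fl$ and $\ell$.

Let $\cU$ be a smooth irreducible variety over $S$. Suppose given an algebraic frame $v=(v_1,\ldots,v_r)$ of $\cV$ on $\cU$ which is \emph{adapted}, meaning that each $F^p$ is spanned by an initial segment, and algebraic vector fields $\xi_i$ spanning $T\cU$. Write $\nabla v=v\Theta$.

\begin{Def}
A function on $\cU$ has \emph{complexity at most $c$} if it is a complex polynomial of degree at most $c$ in the entries of the matrices $\xi_{i_1}\cdots\xi_{i_k}(\Theta(\xi_{i_0}))$ with $0\leq k\leq c$.
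\end{Def}

If $\Pi$ is an invertible local solution of $d\Pi=-\Theta\Pi$, then $\varphi=\Pi^{-1}F_0$ is a local period map. The horizontal spaces
$$\cH_{(u,\tau)}:=\{(\xi,-\Theta(\xi)\cdot\tau):\xi\in T_u\cU\}$$
define a foliation of $\cU\times\sR$ whose local leaves are the graphs of the maps $u\mapsto\Pi(u)\tau_0$. Note that
\begin{equation}\label{eq:incidence}
\Pi(u)\tau_0\in I_\ell\iff\varphi(u)\in Q_{\tau_0}\text{ and }\dim Q_{\tau_0}=\ell.
\end{equation}
A \emph{stratum} is an irreducible locally closed $J\subseteq\cU\times\sR$, smooth over $\cU$, on which $\dim(T_pJ\cap\cH_p)$ is constant. We write $\cU_f$ for the locus where $f\neq0$.

\begin{lem}\label{lem:strata}
There is a number $c$, computable from $r$, such that for each $\ell$ there is a nonzero $f$ of complexity at most $c$ for which $\cU_f\times I_\ell$ is a union of at most $c$ strata.
\end{lem}

\begin{proof}
We prove a more general statement by induction on $k$. Let $A\subseteq\mathbb{A}^M$ and $V\subseteq A\times\sR$ be locally closed and defined over $\QQ$, with $V\to A$ smooth of relative dimension $k$. Let $a:\cU\to A$ have coordinates of complexity at most $c_0$. We claim that the conclusion holds for
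$$V_a:=\{(u,\tau):(a(u),\tau)\in V\}$$
in place of $\cU\times I_\ell$, with $c$ computable from $\sR$, $A$, $V$ and $c_0$. The lemma follows by taking $A$ to be a point, cutting $I_\ell$ into smooth pieces of pure dimension, and multiplying the resulting functions.

The scheme $V_a$ is smooth over $\cU$. At $p=(u,\tau)$, the codimension of $T_pV_a\cap\cH_p$ in $\cH_p$ is the rank of the linear map
\begin{equation}\label{eq:rank}
T_u\cU\to(\CC^M\oplus\sR)/T_{(a(u),\tau)}V,\qquad\xi\mapsto(da(\xi),-\Theta(\xi)\cdot\tau).
\end{equation}
This rank is determined by $a(u)$, by $\tau$, and by the span of the values at $u$ of the vectors $w_i:=(\xi_ia,\Theta(\xi_i))$, which have $M+r^2$ entries. Choose among the $w_i$ a basis of their span over $\CC(\cU)$, and invert a nonzero maximal minor of this basis. The chosen vectors now span the same space as all the $w_i$ at every point. Pad them with zeros to a list of $M+r^2$ vectors, and append this list to $a$. We obtain a map
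$$a':\cU\to A':=A\times\mathbb{A}^{(M+r^2)^2}$$
with coordinates of complexity at most $c_0+1$. The rank of~\eqref{eq:rank} is $\kappa(a'(u),\tau)$, where $\kappa$ is a constructible function on $V':=V\times_AA'$ which depends only on $V$.

By generic smoothness and Noetherian induction, we may partition $A'$ into finitely many sets $A'_\alpha$, and the part of $V'$ over each $A'_\alpha$ into finitely many locally closed sets $V'_{\alpha\beta}$, with the following properties. Each $A'_\alpha$ is defined by equations and one inequation $h_\alpha\neq0$. Each $V'_{\alpha\beta}$ is smooth over $A'_\alpha$ of constant relative dimension, and $\kappa$ is constant on it. Such a partition can be computed over $\QQ$ by elimination, without reference to $\cU$ or $a$.

The generic point of $\cU$ maps into one $A'_\alpha$. After we invert $h_\alpha(a')$, all of $\cU$ does, and $V_a$ is the union of the pullbacks of the $V'_{\alpha\beta}$. A pullback of relative dimension $k$ is open in the smooth variety $V_a$, so its components are strata. They all dominate $\cU$, so their number is at most the number of components of a geometric fibre of $V'_{\alpha\beta}\to A'_\alpha$, which B\'ezout's theorem bounds. To the pieces of smaller relative dimension we apply the inductive hypothesis. The product of all the functions that have been inverted is the required $f$.
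\end{proof}

The constant does not depend on $\dim\cU$. This will make our bounds independent of the transcendence degree of a field of definition of $X$.

\begin{prop}\label{prop:generic}
There is a computable $c_1=c_1(r)$ with the following property. Let $\cY$ be smooth and irreducible, with morphisms $\cY\to S'$ and $\beta:\cY\to B$, where $B$ is smooth and irreducible. Let $\cU\subseteq\cY$ be a dense open set equipped with $v$ and $\xi_i$ as above. Then there are a nonzero $f$ of complexity at most $c_1$ and a set $\mathcal{N}$ of at most $c_1$ normal $\QQ$-subgroups of $\bG_\cY$ such that:
\begin{enumerate}
\item for $\bN\in\mathcal{N}$ the map $(\beta,q_\bN):\cY\to B\times T_\bN$ is dominant;
\item every irreducible $\cZ\subseteq\cY$ which meets $\cU_f$ and dominates $B$ lies in a fibre of $q_\bN$ for some $\bN\in\mathcal{N}$ with $\ell_\bN-k_\bN\leq\ws(\cZ)-\dim\cZ$.
\end{enumerate}
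\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:strata} for every $\ell$, and let $f$ be the product of the resulting functions. Let $J\subseteq\cU_f\times I_\ell$ be one of the strata, with projection $\pi:J\to\cY$. The map $(u,\tau)\mapsto\Pi(u)^{-1}\tau$ has constant rank on $J$. So $\cG:=TJ\cap\cH$ is a foliation of $J$, say of rank $\rho$, and $\pi$ immerses its leaves in $\cY$.

Since $\bG_\cY$ has countably many $\QQ$-subgroups and $\pi$ is open, we may choose $p\in J$ such that $y:=\pi(p)$ is Hodge generic and, for every normal $\QQ$-subgroup $\bN$,
\begin{itemize}
\item the fibre of $q_\bN$ through $y$ has dimension $k_\bN$ at $y$;
\item if $d(q_\bN\circ\pi)$ vanishes on $\cG_p$, then it vanishes on all of $\cG$.
\end{itemize}
Let $\Omega$ be the image of a small piece of the leaf through $p$, and let $\cZ_p$ be its Zariski closure in $\cY$. Let $\bN=\bN_J$ be the connected algebraic monodromy group of a resolution of $\cZ_p$. As $\cZ_p$ contains $y$, its generic Mumford-Tate group is $\bG_\cY$. By Fact~\ref{fact:andre}, $\bN$ is normal in $\bG_\cY$, the map $q_\bN$ is constant on $\cZ_p$, and $\ws(\cZ_p)=\ell_\bN$. By the choice of $p$, we have $\dim\cZ_p\leq k_\bN$, and $q_\bN\circ\pi$ is constant on \emph{every} leaf of $\cG$. By~\eqref{eq:incidence}, $\varphi(\Omega)$ lies in a variety of dimension $\ell$. Fact~\ref{fact:AS} now gives
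\begin{equation}\label{eq:AS}
\ell_\bN-k_\bN\leq\ws(\cZ_p)-\dim\cZ_p\leq\ell-\rho.
\end{equation}

Let $\mathcal{N}$ consist of the groups $\bN_J$ for those $J$ such that $d(\beta\circ\pi)$ maps $\cG$ onto $TB$ at some point. This is an open condition on the point. Hence $d\beta$ maps $\ker dq_{\bN_J}$ onto $TB$ at a general point of $\cY$, which proves (1).

Let $\cZ$ be as in (2), put $\ell:=\ws(\cZ)$, and let $\Omega'$ be a small ball in the smooth locus of $\cZ\cap\cU_f$. By Fact~\ref{fact:andre} and Lemma~\ref{lem:orbits}, $\varphi(\Omega')^{\mathrm{Zar}}=Q_{\tau_0}$ for some $\tau_0$, and this variety has dimension $\ell$. By~\eqref{eq:incidence}, the graph of $u\mapsto\Pi(u)\tau_0$ over $\Omega'$ lies in $\cU_f\times I_\ell$. After $\Omega'$ is replaced by a suitable smaller ball, the graph lies in a single stratum $J$. Being horizontal, it lies in a leaf of $\cG$. Thus $\rho\geq\dim\cZ$ and $q_{\bN_J}$ is constant on $\cZ$. Since $\cZ$ dominates $B$, we have $\bN_J\in\mathcal{N}$. Now (2) follows from~\eqref{eq:AS}.
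\end{proof}

\section{Bounding the poles of the connection}\label{sec:poles}

To bound the zero set of $f$ we must choose the frame well. Let $\widetilde Y$ be a smooth connected projective $K$-variety of dimension $m\geq1$, let $D$ be a simple normal crossings divisor on it, and suppose given a morphism $\widetilde Y\smallsetminus D\to S'_K$. Let $\pi:\widetilde Y\to\PP^m_K$ be a generically finite morphism, with ramification divisor $R$, and put $L:=\pi^*\cO(1)$. The preimage $\widetilde C$ of a general line is a smooth connected curve transverse to $D$. The \emph{degree} of a divisor or bundle on $\widetilde Y$ will mean its degree on $\widetilde C$. We set
$$\eta:=g(\widetilde C)+\deg D+\deg L.$$

Choose a smooth projective model $\widetilde\cY\to B$ in which $D$ extends to a divisor $\mathcal{D}$ with relative simple normal crossings. The variation on $\widetilde\cY\smallsetminus\mathcal{D}$ has unipotent monodromy along $\mathcal{D}$. Its canonical extension $\overline\cV$ has a logarithmic connection with nilpotent residues~\cite{De}. The Hodge and weight filtrations extend to $\overline\cV$, and the bigraded pieces are locally free~\cite{Sch,Kas}. We use the same notation for the restrictions of these bundles to $\widetilde Y$. Let $\overline F^p$ be the extended Hodge filtration, let $\overline F^p_w$ be the filtration it induces on the weight quotient $\gr_w\overline\cV$, and put $E^p_w:=\overline F^p_w/\overline F^{p+1}_w$. Define
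$$\Lambda:=\bigotimes_{E^p_w\neq0}\det\overline F^p_w.$$
This product has at most $r$ factors.

\begin{fact}[Fujita-Kawamata; see~\cite{Kaw,FF}]\label{fact:nef}
Consider a polarizable pure variation on the complement of a simple normal crossings divisor in a smooth projective complex variety, with unipotent local monodromies. The canonical extension of the smallest nonzero step of its Hodge filtration is a nef vector bundle.
\end{fact}

\begin{lem}\label{lem:nef}
On $\widetilde Y$ the bundles $\Lambda$, $\overline F^p\otimes\Lambda$ and $(\det\overline F^p)^{-1}\otimes\Lambda$ are nef, and $\deg\Lambda\leq2r^3\eta$.
\end{lem}

\begin{proof}
Since ampleness is open in families, it is enough to check nefness on a closed fibre of $\widetilde\cY\to B$. Suppose that $E^p_w\neq0$, and let $h$ and $h'$ be the ranks of $\overline F^p_w$ and $\overline F^{p+1}_w$. The smallest nonzero Hodge steps of $\bigwedge^h\gr_w\overline\cV$ and $\bigwedge^{h'+1}\gr_w\overline\cV$ are
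$$\det\overline F^p_w\qquad\text{and}\qquad E^p_w\otimes\det\overline F^{p+1}_w.$$
Both are nef by Fact~\ref{fact:nef}. Now $\det\overline F^{p+1}_w$ is trivial or is a factor of $\Lambda$, so $E^p_w\otimes\Lambda$ is nef. Extensions of nef bundles are nef, so each $\overline F^p\otimes\Lambda$ is nef. Also $\det\overline F^p=\bigotimes_w\det\overline F^p_w$ is a product of distinct factors of $\Lambda$, and the product of the remaining factors is nef.

The degree bound is an Arakelov inequality, and we recall the standard argument. Let $\cA$ be the restriction of $\gr_w\overline\cV$ to $\widetilde C$. The residues being nilpotent, every $\nabla$-stable subbundle of $\cA$, including $\cA$ itself, has degree zero. Let $\cA_i$ be the steps of the Harder-Narasimhan filtration, with slopes $\mu_1>\mu_2>\cdots$. A proper nonzero step has positive degree, so it is not $\nabla$-stable. The $\cO$-linear map
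$$\cA_i\to(\cA/\cA_i)\otimes\Omega^1_{\widetilde C}(\log D)$$
is therefore nonzero, whence $\mu_i\leq\mu_{i+1}+2\eta$. The last slope is at most zero, so $\mu_1\leq2r\eta$. Every subbundle of $\cA$ thus has degree at most $2r^2\eta$, and this applies to each factor of $\Lambda$.
\end{proof}

\begin{prop}\label{prop:frame}
There is an effective divisor $\Delta\geq R+D$ on $\widetilde Y$, with $\deg\Delta\leq20r^5\eta$, having the following property. For a suitable model, the complement $\cU$ of $\Delta$ in $\widetilde\cY$ has an adapted frame and spanning vector fields for which every function of complexity at most $c$ has poles on $\widetilde Y$ bounded by $c(2c+1)\Delta$.
\end{prop}

\begin{proof}
If $\cA$ is a nef vector bundle and $A$ is a nef and big line bundle, then $\omega_{\widetilde Y}\otimes\cA\otimes\det\cA\otimes A$ has no higher cohomology. This is the Kawamata-Viehweg theorem on $\PP(\cA)$; see~\cite[Section 7.3]{Laz}. With $h$ the rank of $\overline F^p$ and $a\geq1$, Lemma~\ref{lem:nef} allows us to take
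$$\cA=\overline F^p\otimes\Lambda,\qquad A=(\det\overline F^p)^{-1}\otimes\Lambda^{r+1-h}\otimes L^a.$$
Thus $\overline F^p\otimes\omega_{\widetilde Y}\otimes\Lambda^{r+2}\otimes L^a$ has no higher cohomology. The same holds with $\cO$ in place of $\overline F^p$. Put
$$M:=\omega_{\widetilde Y}\otimes\Lambda^{r+2}\otimes L^{m+1}.$$
A general fibre of $\pi$ is cut out by $m$ sections of $L$. Their Koszul complex shows that every section of $M$ or of $\overline F^p\otimes M$ on this fibre extends to $\widetilde Y$. So these bundles are generically generated by global sections. Choose a nonzero section $\mu$ of $M$. Choose generically independent sections $s_1,\ldots,s_r$ of $\overline\cV\otimes M$ such that each $\overline F^p\otimes M$ is generically spanned by an initial segment. Put $v_i:=s_i/\mu$ and
$$\Delta:=R+H+D+\dv(\mu)+\dv(s_1\wedge\cdots\wedge s_r),$$
where $H$ is the pullback of the hyperplane at infinity. We have $\cO(R)=\omega_{\widetilde Y}\otimes L^{m+1}$, which has degree $2g(\widetilde C)-2+2\deg L\leq2\eta$. Hence $\deg M\leq8r^4\eta$. As $\overline\cV$ has degree zero, $\deg\Delta\leq3\eta+(r+1)\deg M\leq20r^5\eta$.

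Choose the model so that $\pi$, $\mu$ and the $s_i$ extend to it and $B$ has global \'etale coordinates. Together with the affine coordinates of $\PP^m$, these give coordinate vector fields which are regular on $\PP^m\times B$. Let $\xi_i$ be their lifts to $\widetilde\cY$. They span $T\cU$, and by Cramer's rule their poles are bounded by $R$.

Locally on $\widetilde\cY$, trivialize $M$ and $\overline\cV$. Let $\Theta_0$ be the logarithmic connection matrix and $s$ the matrix of the $s_i$. Then
$$\Theta=s^{-1}ds+s^{-1}\Theta_0s-\frac{d\mu}{\mu}.$$
So the poles of $\Theta(\xi_i)$ are bounded by $\Delta$. If the poles of a function are bounded by $a\Delta$, those of its derivative along $\xi_i$ are bounded by $(a+2)\Delta$. The assertion follows.
\end{proof}

Combining the last two propositions gives our main technical result.

\begin{thm}\label{thm:divisor}
There is a computable positive integer $c(r)$ with the following property. Suppose that $X$ has a presentation, and let $Y\subseteq X$ be irreducible of positive dimension, with closure $\overline Y$ in $X_0$. There are a subvariety $E_Y\subseteq\overline Y$ of pure codimension one with
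$$\deg_LE_Y\leq c(r)\,(g(Y)+\deg_LY)$$
and a set $\fF_Y$ of at most $c(r)$ constant families with support $Y$, such that:
\begin{enumerate}
\item every irreducible $Z\subseteq Y$ not contained in $E_Y$ lies in a member of some $W\in\fF_Y$ with $\dw(W)\leq\dw(Z)$;
\item every $W\in\fF_Y$ is generically finite over $Y$, and either $Y$ is its only member or all of its members are semiconstant.
\end{enumerate}
\end{thm}

\begin{proof}
Let $Y'$ be a connected component of the pullback of $S'$ to the normalization of $Y$, and let $\kappa\leq3^{r^2}$ be its degree over $Y$. Let $\overline{Y'}$ be the normalization of $\overline Y$ in the function field of $Y'$. Choose a resolution $\widetilde Y\to\overline{Y'}$ which is an isomorphism over the smooth locus of $Y'$ and in which the preimage $D$ of $\overline{Y'}\smallsetminus Y'$ is a simple normal crossings divisor. General sections of $L$ give a finite map $\overline Y\to\PP^{\dim Y}$. Let $\pi$ be the induced map on $\widetilde Y$.

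Let $C$ be the normalization of the preimage in $\overline Y$ of a general line. Some section of $L$ vanishes on $\overline Y\smallsetminus Y$ but not on $Y$, so the number $s$ of points of $C$ over $\overline Y\smallsetminus Y$ is at most $\deg_LY$. The cover $\widetilde C\to C$ is \'etale away from these points. Thus $2g(\widetilde C)-2+\deg D=\kappa(2g(Y)-2+s)$, and
$$\eta\leq2\kappa\,(g(Y)+\deg_LY).$$

Apply Proposition~\ref{prop:frame}, and then Proposition~\ref{prop:generic} with $\cY:=\widetilde\cY\smallsetminus\mathcal{D}$. We obtain $f$ and $\mathcal{N}$. Put $c_2:=c_1(2c_1+1)+1$. The divisor $\widetilde E:=\dv(f)+c_2\Delta$ on $\widetilde Y$ is effective and has degree at most $20c_2r^5\eta$. Its support contains $\Delta$ and the zeros of $f$. Let $E'$ be the union of the codimension one components of its image in $\overline{Y'}$, and let $E_Y$ be the image of $E'$ in $\overline Y$. Then $\deg_LE_Y\leq\deg\widetilde E$, which is a bound of the required form.

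We check that no point of $\widetilde E$ lies over $Y\smallsetminus E_Y$. By purity of the branch locus, the set where $\overline{Y'}\to\PP^{\dim Y}$ is not \'etale has pure codimension one. Since $R\leq\widetilde E$, it lies in $E'$. Hence $Y'\smallsetminus E'$ is smooth and the resolution is an isomorphism over it. A component of $\widetilde E$ meeting its preimage would therefore contribute a component to $E'$, which is impossible.

For $\bN\in\mathcal{N}$, let $T$ be a projective closure of $T_\bN$, and let $W_\bN$ be the image of the map $\widetilde Y\smallsetminus D\to Y\times T_K$ induced by $q_\bN$. As $\widetilde Y\smallsetminus D$ is proper, surjective and generically finite over $Y$, so is $W_\bN$. By Proposition~\ref{prop:generic}(1), $W_\bN$ is a constant family, and $k(W_\bN)=k_\bN-\dim B$. Each member is the image of a component of $q_\bN^{-1}(t)\times_B\operatorname{Spec}K$ for some $t\in T_\bN(\CC)$. Hence
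$$\dw(W_\bN)\leq\ell_\bN-k_\bN+\dim B,$$
and the members are semiconstant unless $T$ is a point. So $\fF_Y:=\{W_\bN:\bN\in\mathcal{N}\}$ satisfies (2).

Let $Z$ be as in (1), and choose an irreducible $Z'\subseteq\widetilde Y\smallsetminus D$ mapping onto it. Then $Z'\not\subseteq\widetilde E$. Let $\cZ$ be the closure of the image of $Z'$ under the projection $\cY\times_B\operatorname{Spec}K\to\cY$. It meets $\cU_f$ and dominates $B$. Moreover $\ws(\cZ)=\ws(Z)$ and $\dim\cZ\geq\dim Z+\dim B$, whatever the field of definition of $Z$ may be. Now (1) follows from Proposition~\ref{prop:generic}(2).
\end{proof}

\section{Counting optimal subvarieties}\label{sec:counting}

Fix a presentation of $X$ of dimension $n$, and fix $E_Y$ and $\fF_Y$ for each $Y$. When $Y$ is a point, let $E_Y$ be empty and let $\fF_Y$ consist of the trivial family. We first extend Theorem~\ref{thm:divisor}(1) from the general members of a family to its special members.

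\begin{lem}\label{lem:specialize}
Let $Z$ be weakly optimal and carried by $W$. Let $Y\subseteq X$ be irreducible, with $\supp W\subseteq Y$ and $\supp W\not\subseteq E_Y$. Then $Z$ is carried by an element of $\fF_Y$.
\end{lem}

\begin{proof}
We may assume that $\dim Y>0$. Take models of $X$, $Z$, $W$, $E_Y$ and the elements of $\fF_Y$ over a common $B$. Let $T$ be the base of $W$, and put $k:=k(W)+\dim B$. By Remark~\ref{rk:carry}, $k=\dim\cZ$. For $W'\in\fF_Y$, with base $T'$, consider
$$\{(x,t,t')\in\cW\times T':x\in\cW'_{t'}\text{ and }\dim_x(\cW_t\cap\cW'_{t'})\geq k\}.$$
This set is closed by semicontinuity of fibre dimension. As $T'$ is projective, its image $\cW(W')$ in $\cW$ is closed as well.

The map $\cW\to B\times T$ is dominant. So for a general complex point $(x,t)$ of $\cW$, the component $\cZ_1$ of $\cW_t$ through $x$ has dimension $k$, dominates $B$, and is not contained in the model of $E_Y$. A component of $\cZ_1\times_B\operatorname{Spec}K$ is a member of $W$ with dense image in $\cZ_1$. Applying Theorem~\ref{thm:divisor}(1) to it, we find $W'\in\fF_Y$ with $\dw(W')\leq\dw(W)$ and $t'\in T'(\CC)$ with $\cZ_1\subseteq\cW'_{t'}$. Thus $(x,t)\in\cW(W')$. Since $\cW$ is irreducible and $\fF_Y$ is finite, $\cW(W')=\cW$ for one such $W'$.

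Now $\cZ$ is a component of some $\cW_{t_0}$. Let $z$ be a point of $\cZ$ lying on no other component. For some $t'\in T'(\CC)$ we have $\dim_z(\cW_{t_0}\cap\cW'_{t'})\geq\dim\cZ$, and so $\cZ\subseteq\cW'_{t'}$. Hence $Z$ lies in a member of $W'$. As $\dw(W')\leq\dw(Z)$, Remark~\ref{rk:carry} shows that $W'$ carries $Z$.
\end{proof}

Next we replace the divisors $E_Y$ by equations. In projective space, the two estimates for Hilbert functions used below are due to Chardin and Philippon~\cite{CP} and to Chardin~\cite{Ch}. We prove the versions that we need on $P$.

\begin{lem}\label{lem:hilbert}
Let $Y\subseteq P$ be a component of dimension $m\geq1$ of the common zero set of some sections of $L^a$, where $a\geq1$. Put $d:=\deg_LY$ and $\sigma:=na+2$. Then $g(Y)\leq\sigma d$. If $c$ is a positive integer and $E\subseteq Y$ has pure codimension one and degree at most $c(g(Y)+d)$, then some section of $L^{\gamma a}$ vanishes on $E$ but not on $Y$, where $\gamma:=4n^22^nc$.
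\end{lem}

\begin{proof}
Let $x_0,\ldots,x_m$ be general sections of $L$. They define a finite map $Y\to\PP^m$ which is \'etale over the point $x_1=\cdots=x_m=0$. The fibre $\Gamma$ over this point consists of $d$ points, none of which lies on another component of the given zero set. Let $\mathfrak b\subseteq\cO_P$ be the ideal generated by the given sections and by $x_1^a,\ldots,x_m^a$. The points of $\Gamma$ are isolated zeros of $\mathfrak b$. The multiplier ideal $\mathcal{J}:=\mathcal{J}(\mathfrak b^n)$ is trivial where $\mathfrak b$ is, and it is nontrivial on $\Gamma$, where $\mathfrak b^n$ vanishes to order at least $n$. So the points of $\Gamma$ are isolated zeros of $\mathcal{J}$. Since $\mathfrak b\otimes L^a$ is globally generated and $L^{\sigma-na}\otimes\omega_P^{-1}$ is ample, Nadel's theorem~\cite[Section 9.4]{Laz} gives $H^1(P,L^\sigma\otimes\mathcal{J})=0$.

Hence there are $d$ sections of $L^\sigma$ which restrict to a basis on $\Gamma$. By Nakayama's lemma, their restrictions to $Y$ are linearly independent over $K[x_0,\ldots,x_m]$. So for $\nu\geq\sigma$ the image of $H^0(P,L^\nu)$ in $H^0(Y,L^\nu)$ has dimension at least
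\begin{equation}\label{eq:lower}
d\binom{\nu-\sigma+m}{m}.
\end{equation}
A general curve section of $Y$ is again a component of a common zero set of sections of $L^a$. For this curve, \eqref{eq:lower} and the Riemann-Roch theorem on its normalization give $d(\nu-\sigma+1)\leq d\nu+1-g(Y)$ for large $\nu$. Hence $g(Y)\leq\sigma d$.

On a smooth projective variety of pure dimension $k$, if $L$ is globally generated and big on each component, then $h^0(L^\nu)\leq(L^k)\binom{\nu+k}{k}$. This follows by induction on $k$, since $h^0(L^\nu)\leq\sum_{i=0}^\nu h^0(H,L^i)$ for a general $H\in|L|$. Applying it to a resolution of $E$, we obtain
\begin{equation}\label{eq:upper}
h^0(E,L^\nu)\leq c(\sigma+1)d\binom{\nu+m-1}{m-1}.
\end{equation}
Take $\nu=\gamma a$. Then $\nu\geq m2^mc(\sigma+1)\geq2\sigma$, and therefore
$$\binom{\nu-\sigma+m}{m}\geq2^{-m}\,\frac{\nu+m}{m}\binom{\nu+m-1}{m-1}>c(\sigma+1)\binom{\nu+m-1}{m-1}.$$
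So~\eqref{eq:lower} exceeds~\eqref{eq:upper}, and the required section exists.
\end{proof}

The following argument is adapted from~\cite{AV}.

\begin{lem}\label{lem:count}
Let $\Sigma$ be a set of irreducible subvarieties of $X$. Suppose that, for every irreducible $Y\subseteq X$, the elements of $\Sigma$ properly contained in $Y$ lie in $E_Y$. Then, with $\gamma:=4n^22^nc(r)$,
$$\sum_{Z\in\Sigma}\deg_LZ\leq(n+1)\gamma^{n^2}\deg_LX.$$
\end{lem}

\begin{proof}
We replace subvarieties of $X$ by the closures of their images in $P$. Let $V$ be such an irreducible variety, of positive dimension. We claim that some section of $L^b$, with $1\leq b\leq\gamma^n$, vanishes on all elements of $\Sigma$ properly contained in $V$, but not on $V$.

We construct closed sets $P_0\supseteq P_1\supseteq\cdots\supseteq V$ such that $P_k$ is a common zero set of sections of $L^{\gamma^k}$, and every component of $P_k$ containing $V$ has dimension at most $n-k$. Let $P_0$ be the image of $X_0$. Given $P_k$, let $Y$ run over its components containing $V$. Each of them meets the image of $X$. By Theorem~\ref{thm:divisor} and Lemma~\ref{lem:hilbert}, there is a section $f_Y$ of $L^{\gamma^{k+1}}$ vanishing on $E_Y$ but not on $Y$. An element of $\Sigma$ properly contained in $V$ is properly contained in $Y$, so $f_Y$ vanishes on it. If some $f_Y$ does not vanish on $V$, the claim is proved. Otherwise let $P_{k+1}$ be the common zero set in $P_k$ of all the $f_Y$. A component of $P_{k+1}$ containing $V$ is properly contained in some $Y$, so the construction continues. Since $\dim V\geq1$, it stops with $k\leq n-1$, and the claim follows.

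By B\'ezout's theorem the section cuts $V$ in a variety of degree at most $\gamma^n\deg_LV$. By induction on $\dim V$, the elements of $\Sigma$ of dimension $j$ contained in $V$ have total degree at most $\gamma^{n(\dim V-j)}\deg_LV$. Now sum over $j$ and over the components of $X$.
\end{proof}

\begin{thm}\label{thm:main}
Suppose that $X$ has a presentation of dimension $n$, and put
$$C(r,n):=(n+1)\,c(r)\,\bigl(4n^22^nc(r)\bigr)^{n^2}.$$
There is a finite set $\fF$ of constant families in $X$, each generically finite over its support, such that every weakly optimal subvariety of $X$ is carried by an element of $\fF$ and
$$\sum_{W\in\fF}\deg_L(\supp W)\leq C(r,n)\deg_LX.$$
The fully transcendental weakly optimal subvarieties, and in particular the fully transcendental optimal subvarieties, have total degree at most $C(r,n)\deg_LX$.
\end{thm}

\begin{proof}
For each weakly optimal $Z$, choose a constant family carrying $Z$ whose support $Y(Z)$ has the largest possible dimension. Let $\Sigma$ be the set of these supports. If $Y(Z)\subsetneq Y$ with $Y$ irreducible, then no element of $\fF_Y$ carries $Z$, and so $Y(Z)\subseteq E_Y$ by Lemma~\ref{lem:specialize}. Thus Lemma~\ref{lem:count} applies to $\Sigma$, and $\fF:=\bigcup_{Y\in\Sigma}\fF_Y$ satisfies the inequality. By Lemma~\ref{lem:specialize} with $Y=Y(Z)$, an element of $\fF_{Y(Z)}$ carries $Z$. If $Z$ is fully transcendental, then $Z=Y(Z)\in\Sigma$ by Theorem~\ref{thm:divisor}(2). The assertion about optimal subvarieties follows from Lemma~\ref{lem:defect}.
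\end{proof}

This proves Theorem~\ref{thm:intro}. If one only asks for a proper subvariety containing the atypical locus, no descent is needed.

\begin{cor}\label{cor:hypersurface}
Let $X$ be irreducible of positive dimension, with a presentation of dimension $n$. Then $E_X$ has degree at most $(n+3)c(r)\deg_LX$, and it contains every fully transcendental atypical subvariety of $X$. It contains every atypical subvariety whatsoever, unless $X$ is the support of a constant family $W$ with $\dw(W)<\dw(X)$.
\end{cor}

\begin{proof}
Lemma~\ref{lem:hilbert} gives $g(X)\leq(n+2)\deg_LX$, and the degree bound follows. Let $Z\not\subseteq E_X$ be atypical. By Theorem~\ref{thm:divisor} and Lemma~\ref{lem:defect}, $Z$ lies in a member of some $W\in\fF_X$ with $\dw(W)\leq\dw(Z)<\dw(X)$. Then $X$ is not a member of $W$, so $Z$ is semiconstant.
\end{proof}

\begin{Rk}
Take $K=\CC$ and $X=S$, and suppose that $\VV$ is pure with $\bG^{\mathrm{ad}}$ simple over $\QQ$. If $q_\bN$ is nonconstant, then $\bN$ is central, and the period map is constant on the components of the fibres of $q_\bN$. The construction of $\fF_S$ then shows that $E_S$ contains every atypical subvariety on which the period map is nonconstant. So the non-density theorem of~\cite{BKU} for such subvarieties holds with a degree bound which depends on $\VV$ only through its rank.
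\end{Rk}

\begin{cor}\label{cor:projective}
Let $X\subseteq\PP^N_K$ be locally closed and irreducible, of dimension $m\geq1$ and degree $d$. Suppose that $\overline X\smallsetminus X$ is cut out on $\overline X$ by forms of degree at most $e$. Then the fully transcendental optimal subvarieties of dimension $j$ have total degree at most
$$C(r,2m+1)\,d\,\max(d,e)^{m-j}.$$
The set $\fF$ of Theorem~\ref{thm:main} may be chosen so that its supports of dimension $j$ obey the same bound. The fully transcendental atypical subvarieties lie in a proper subvariety of degree at most $(2m+4)c(r)\,d\max(d,e)$.
\end{cor}

\begin{proof}
Put $a:=\max(d,e)$. The secant variety of $\overline X$ has dimension at most $2m+1$, so a general linear map to $\PP^{2m+1}$ is an injective morphism on $\overline X$. Its image has degree $d$, and is therefore cut out by forms of degree $a$. This is a presentation with $L=\cO(a)$. A variety $Z$ of dimension $j$ has $\deg_LZ=a^j\deg Z$. Now apply Theorem~\ref{thm:main} and Corollary~\ref{cor:hypersurface}.
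\end{proof}

For subvarieties of $S_K$, with the embedding of $S$ fixed, $e$ may be fixed too. The bounds are then $O(d^{m+1-j})$ and $O(d^2)$.

\begin{proof}[Proof of the bounds in Corollary~\ref{cor:modular}]
Let $X'$ be a component of the preimage of $X$ in $(\PP^1\smallsetminus\{0,1,\infty\})^n$ which maps onto $X$. The finite map $X'\to X$ preserves defects and full transcendence. So every optimal or atypical subvariety of $X$ is the image of one of $X'$. By B\'ezout's theorem, taking images and preimages multiplies degrees by at most a computable function of $n$. Apply Corollary~\ref{cor:projective} to $X'$, with $r=2n$ and $e=2n+1$.
\end{proof}

The same passage to a finite cover applies to any Shimura variety. We end this section with two other choices of presentation.

\begin{cor}\label{cor:curves}
If $X$ is a smooth connected curve of genus $g$ with $s$ punctures, it has at most $C(r,1)(2g+s+1)$ fully transcendental optimal points.
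\end{cor}

\begin{proof}
Let $P$ be the smooth completion of $X$, and let $L$ have degree $2g+s+1$.
\end{proof}

\begin{cor}\label{cor:heights}
Let $B$ be a smooth connected projective complex curve of genus $g$, and let $K$ be the algebraic closure of $\CC(B)$. Let $S\subseteq\PP^N$, with $\overline S$ and $\overline S\smallsetminus S$ cut out by forms of degree $a$. Let $X\subseteq S_K$ be cut out by forms of degree $a$ whose coefficients are sections of a line bundle of degree $h\geq0$ on $B$. Then the Weil heights of the fully transcendental optimal points of $X$ have sum at most
$$(N+1)\,C(r,N+1)\,a^{N-1}(h+2g+1).$$
\end{cor}

\begin{proof}
The same equations define a complex variety $\cX\subseteq S\times B$. Let $M$ be the product of the given line bundle with one of degree $2g+1$. Then $P=\PP^N\times B$ and $L=\cO(a)\boxtimes M$ give a presentation of $\cX$, and $\deg_L\cX\leq(L^{N+1})=(N+1)a^N\deg M$ by B\'ezout's theorem. A Galois orbit of fully transcendental optimal points of $X$ spreads out to a fully transcendental curve $\cZ\subseteq\cX$. This curve is optimal, because every irreducible subvariety containing it dominates $B$, and spreading out lowers all defects by one. The heights of the points of the orbit add up to $\cO(1)\cdot\cZ\leq a^{-1}\deg_L\cZ$. Apply Theorem~\ref{thm:main} to $\cX$ over $\CC$.
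\end{proof}

\section{Sharpness of the bounds}\label{sec:sharp}

Here $K$ has infinite transcendence degree over $\CC$. The next proposition completes the proof of Corollary~\ref{cor:modular}.

\begin{prop}\label{prop:sharp}
Let $0\leq j<m\leq n-2$, and let $p$ be a prime. There is an irreducible Hodge generic $X\subseteq Y(1)^n_K$, of dimension $m$ and degree at most $2p+1$, whose fully transcendental optimal subvarieties of dimension $j$ have total degree at least $(p+1)^{m+1-j}$. If $j=m-1$, every proper subvariety of $X$ containing its fully transcendental unlikely points has degree at least $(p+1)^2$.
\end{prop}

\begin{proof}
Put $k:=m+1-j$. The modular polynomial $\Phi_p$ has total degree $2p$ and is monic of degree $p+1$ in each variable. Let $A\subseteq\mathbb{A}^n$ be defined by $\Phi_p(x_i,x_n)=0$ for $1\leq i\leq k$. It is finite and flat over the last $n-k$ coordinates, with $(p+1)^k$ points in a general fibre. So $\deg A\geq(p+1)^k$, and its components are special varieties of dimension $n-k$ with no constant coordinate.

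Choose affine linear forms $\lambda_1,\ldots,\lambda_k$ and $\lambda'_1,\ldots,\lambda'_{n-m-1}$ whose coefficients are algebraically independent over $\CC$. Let $H$ be the zero set of the $\lambda'_i$, an affine space of dimension $m+1$, and let $X\subseteq H$ be defined by
$$\sum_{i=1}^k\lambda_i\,\Phi_p(x_i,x_n)=0.$$
The base locus $A\cap H$ of this linear system has pure dimension $j<m$ and degree $\deg A$. Away from it, the system defines an immersion of $H$. By Bertini's theorem, $X$ is irreducible of dimension $m$.

The equations being generic, every irreducible complex $V\subseteq\mathbb{A}^n$ satisfies
\begin{align*}
\dim(V_K\cap H)&\leq\dim V-(n-m-1),\\
\dim((V\smallsetminus A)_K\cap X)&\leq\dim V-(n-m),
\end{align*}
where a negative bound means that the intersection is empty. By the second inequality, every irreducible $Z\subseteq X$ not contained in $A$ has $\delta(Z)\geq n-m$. In particular $X$ is Hodge generic. A component $Z$ of $A\cap H$ has $\delta(Z)\leq n-k-j=n-m-1$, and is therefore optimal. By the first inequality $Z^\CC$ is a component of $A$, so $Z$ is fully transcendental. This proves the first assertion.

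Impose on $A$ a further modular relation between $x_i$ and $x_n$ for each $i$ with $k<i\leq m+1$. The components $V$ so obtained are special of dimension $n-m-1\geq1$ and have no constant coordinate. As the relations vary, their union is Zariski dense in $A$. Each $V$ meets $H$ in points which are generic in $V$ over $\CC$, and these are fully transcendental unlikely points of $X$. Let $H'$ run over the complex affine subspaces of dimension $m+1$. The incidence varieties $\{(x,H'):x\in V\cap H'\}$ are irreducible, they dominate the space of all $H'$, and their union is dense in the incidence variety of $A$. Passing to the generic fibre, we see that the sets $V\cap H$ have dense union in $A\cap H$. If $j=m-1$, a proper subvariety of $X$ containing them has every component of $A\cap H$ among its own components.
\end{proof}

\begin{Rk}
The constant in Corollary~\ref{cor:curves}, and hence in Theorem~\ref{thm:main}, must grow with $r$. Let $X=\PP^1_K\smallsetminus\{-1,0,1,\infty\}$, and let $a_1,\ldots,a_k\in K$ be algebraically independent over $\CC$. Map $X$ to $(\PP^1\smallsetminus\{0,1,\infty\})^{2k+2}$ by
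$$x\mapsto(x,\,x+1,\,a_1,\,a_1+1,\,\ldots,\,a_k,\,a_k+1).$$
The sum of the Legendre variations has rank $4k+4$. The Legendre curves with parameters $x$ and $x+1$ are not generically isogenous, because their $j$-invariants have different poles. Hence $\delta(X)=2k+1$, while each point $x=a_i$ has defect $2k$. The fixed curve $X$ thus has at least $k$ fully transcendental optimal points.
\end{Rk}

\begin{thebibliography}{99}

\bibitem{AV} F.~Amoroso and E.~Viada, \emph{Small points on subvarieties of a torus}, Duke Math. J. 150 (2009), 407--442.

\bibitem{An} Y.~Andr\'e, \emph{Mumford-Tate groups of mixed Hodge structures and the theorem of the fixed part}, Compositio Math. 82 (1992), 1--24.

\bibitem{ADEF} V.~Aslanyan, G.~A.~Dill, S.~Eterovi\'c, and G.~Fowler, \emph{Generic Zilber-Pink for Shimura varieties}, arXiv:2612.22702.

\bibitem{BBT} B.~Bakker, Y.~Brunebarbe, and J.~Tsimerman, \emph{Quasiprojectivity of images of mixed period maps}, J. Reine Angew. Math. 804 (2023), 197--219.

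\bibitem{BT} B.~Bakker and J.~Tsimerman, \emph{The Ax-Schanuel conjecture for variations of Hodge structures}, Invent. Math. 217 (2019), 77--94.

\bibitem{BKU} G.~Baldi, B.~Klingler, and E.~Ullmo, \emph{On the distribution of the Hodge locus}, Invent. Math. 235 (2024), 441--487.

\bibitem{BU} G.~Baldi and D.~Urbanik, \emph{Effective atypical intersections and applications to orbit closures}, arXiv:2406.16628.

\bibitem{BD} F.~Barroero and G.~A.~Dill, \emph{Distinguished categories and the Zilber-Pink conjecture}, Amer. J. Math. 147 (2025), 715--778.

\bibitem{Bin} G.~Binyamini, \emph{Bezout-type theorems for differential fields}, Compos. Math. 153 (2017), 867--888.

\bibitem{BiDa} G.~Binyamini and C.~Daw, \emph{Effective computations for weakly optimal subvarieties}, arXiv:2105.12760.

\bibitem{Ch} M.~Chardin, \emph{Une majoration de la fonction de Hilbert et ses cons\'equences pour l'interpolation alg\'ebrique}, Bull. Soc. Math. France 117 (1989), 305--318.

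\bibitem{CP} M.~Chardin and P.~Philippon, \emph{R\'egularit\'e et interpolation}, J. Algebraic Geom. 8 (1999), 471--481.

\bibitem{CGMM} Z.~Chatzidakis, D.~Ghioca, D.~Masser, and G.~Maurin, \emph{Unlikely, likely and impossible intersections without algebraic groups}, Rend. Lincei Mat. Appl. 24 (2013), 485--501.

\bibitem{Chiu} K.~C.~T.~Chiu, \emph{Ax-Schanuel for variations of mixed Hodge structures}, Math. Ann. 391 (2025), 1681--1710.

\bibitem{DR} C.~Daw and J.~Ren, \emph{Applications of the hyperbolic Ax-Schanuel conjecture}, Compos. Math. 154 (2018), 1843--1888.

\bibitem{De} P.~Deligne, \emph{\'Equations diff\'erentielles \`a points singuliers r\'eguliers}, Lecture Notes in Math. 163, Springer, 1970.

\bibitem{FF} O.~Fujino and T.~Fujisawa, \emph{On semipositivity theorems}, Math. Res. Lett. 26 (2019); arXiv:1701.02039.

\bibitem{GK} Z.~Gao and B.~Klingler, \emph{The Ax-Schanuel conjecture for variations of mixed Hodge structures}, Math. Ann. 388 (2024), 3847--3895.

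\bibitem{HP} P.~Habegger and J.~Pila, \emph{O-minimality and certain atypical intersections}, Ann. Sci. \'Ec. Norm. Sup\'er. 49 (2016), 813--858.

\bibitem{HZ} T.~Hu and R.~Zhang, \emph{Quantitative finiteness for maximal complex totally geodesic submanifolds of non-arithmetic ball quotients}, arXiv:2611.03514.

\bibitem{Kas} M.~Kashiwara, \emph{A study of variation of mixed Hodge structure}, Publ. Res. Inst. Math. Sci. 22 (1986), 991--1024.

\bibitem{Kaw} Y.~Kawamata, \emph{Characterization of abelian varieties}, Compositio Math. 43 (1981), 253--276.

\bibitem{KT} B.~Klingler and S.~Tayou, \emph{The Zilber-Pink conjecture for varieties not defined over $\overline{\QQ}$}, arXiv:2504.00865.

\bibitem{Laz} R.~Lazarsfeld, \emph{Positivity in algebraic geometry II}, Springer, 2004.

\bibitem{OAI} OpenAI, \emph{Effective Zilber-Pink for mixed Shimura varieties}, preprint, December 2026, as cited in~\cite{ADEF}.

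\bibitem{PS} J.~Pila and T.~Scanlon, \emph{Effective transcendental Zilber-Pink for variations of Hodge structures}, arXiv:2105.05845.

\bibitem{Sch} W.~Schmid, \emph{Variation of Hodge structure: the singularities of the period mapping}, Invent. Math. 22 (1973), 211--319.

\end{thebibliography}
\end{document}
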